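\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\w}{\mathfrak w}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}

\title[A short proof of finiteness and quasi-simplicity]
{A short proof of finiteness and quasi-simplicity for symmetric $K3$-surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Degtyarev, Itenberg, and Kharlamov proved that $K3$-surfaces with faithful
actions of finite groups by holomorphic and anti-holomorphic maps form
finitely many deformation classes. They also proved that, if the action is
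holomorphic or acts on the holomorphic $2$-forms through a real character,
its class is determined, up to complex conjugation, by the action in
cohomology. We give a short proof of both theorems. In a linear chart of the
period space, each of them becomes an elementary statement on an arrangement
of hyperplanes in a convex set.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Questions}
Let a finite group act on a complex $K3$-surface, each element being
holomorphic or anti-holomorphic. A.~Degtyarev, I.~Itenberg, and
V.~Kharlamov~\cite{DIK} studied two questions on such actions:
\begin{itemize}
\item[--] \emph{finiteness}: are there only finitely many of them up to
equivariant deformation?
\item[--] \emph{quasi-simplicity}: to what extent is the deformation class
determined by topology?
\end{itemize}
Their answers are Theorems~\ref{A} and~\ref{B} below. The purpose of this
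paper is to prove these theorems, in full generality, by a simpler argument.

\subsection{Related results}
The approach through periods goes back to V.~Nikulin, who treated symplectic
actions of abelian groups~\cite{N2} and real structures~\cite{N1}.
Holomorphic actions have since been classified, see K.~Hashimoto~\cite{Ha}
and S.~Brandhorst and T.~Hofmann~\cite{BrH}. For holomorphic actions, the
discriminant in the usual period domain is a complex subvariety and separates
nothing. The main difficulty comes from anti-holomorphic maps, which can
produce walls of real codimension one. For finiteness results on hyperk\"ahler
manifolds, see~\cite{DIK2} (deformations of real structures) and~\cite{CF}
(actions on a fixed manifold).

The proof in~\cite{DIK} is, to our knowledge, the only one that covers the
general case. It describes the moduli space separately in six cases
\cite[4.4]{DIK}. Connectedness is derived from the classification of root
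systems and their diagram symmetries \cite[3.2]{DIK}. Finiteness, in the
hardest case, is obtained by counting the walls that meet a fundamental
polyhedron \cite[3.3--3.6]{DIK}. This count involves lattices over real
cyclotomic rings, the finiteness of Dirichlet polyhedra of arithmetic
hyperbolic groups, Dirichlet's unit theorem, and a compactness theorem.

None of these tools is needed below. Apart from the standard theory of
periods, we use two classical facts, Theorems~\ref{BHC} and~\ref{Weyl}. The
first is already used in~\cite{DIK} to bound the number of homological types,
and the second is the simple transitivity of a finite Weyl group. No result
of~\cite{DIK} is assumed.

\subsection{Klein actions and deformations}
We keep the terminology of~\cite{DIK}. Throughout, $G$ is a finite group. A
\emph{Klein action} of $G$ on a $K3$-surface $X$ is an action by holomorphic
and anti-holomorphic maps. Put $\kappa(g)=1$ if $g$ is holomorphic and
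$\kappa(g)=-1$ otherwise. The character
$\rho\colon\operatorname{Ker}\kappa\to\C^*$ by which the holomorphic elements
act on $H^{2,0}(X)$ is the \emph{fundamental representation}. For a
diffeomorphism $f$, write $f_*=(f^{-1})^*$. The \emph{twisted action} of $G$
on the lattice $H^2(X;\Z)$ is $g\mapsto\kappa(g)g_*$. Its class up to
isometry is the \emph{homological type} of the Klein action.

An \emph{equivariant family} is a proper submersion onto a connected smooth
manifold, with smoothly varying complex structures on the fibers and with a
smooth $G$-action that restricts to a Klein action on every fiber.
\emph{Equivariant deformation equivalence} is the equivalence relation
generated by $G$-equivariant biholomorphisms ($G$-\emph{isomorphisms}) and by
being fibers of one such family.

The conjugate surface $\bar X$ carries the same Klein action as $X$. We call
$X$ and $Y$ \emph{weakly equivalent} if $Y$ is equivariantly deformation
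equivalent to $X$ or to $\bar X$. Since families can be conjugated, this is
an equivalence relation. Each of its classes consists of one or two
deformation classes.

\subsection{The principal results}
The following are Theorems 1.6.1 and 1.6.2 of~\cite{DIK}.

\begin{theorem}[Finiteness]\label{A}
Up to equivariant deformation and isomorphism of groups, there are only
finitely many faithful Klein actions of finite groups on $K3$-surfaces.
\end{theorem}

\begin{theorem}[Quasi-simplicity]\label{B}
Let $G$ act on $K3$-surfaces $X$ and $Y$ by Klein actions of the same
homological type. Suppose that, for the action on $X$, one has $\kappa=1$ or
$\rho=\bar\rho$. Then $Y$ is equivariantly deformation equivalent to $X$ or
to $\bar X$. If $\rho=1$, then $X$ is equivariantly deformation equivalent
to $\bar X$.
\end{theorem}

\subsection{Idea of the proof}
The period of a surface with an invariant K\"ahler class is an invariant
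positive $3$-subspace $\w$ of the real $K3$ lattice. These subspaces form a
convex set, in which the roots cut out a locally finite affine arrangement.
Each chamber of the arrangement gives one weak equivalence class.

For finiteness, we observe that the closure of every chamber contains an
\emph{entire} flat of the arrangement. A flat is described by a finite group
of isometries, generated by $G$ and some reflections. Hence there are
finitely many flats up to isometry. Fix one point on each of them. Every
chamber can then be moved next to one of these finitely many points.

For quasi-simplicity, we observe that both hypotheses of Theorem~\ref{B} make
the action on $\w$ commutative. This forces $G$ to preserve a pair of
opposite Weyl chambers of the root system attached to a wall. The longest
element of the Weyl group then commutes with $G$ and exchanges the two sides
of the wall.

The reduction to the period space and the idea of folding the walls by
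equivariant elements of a Weyl group are taken from~\cite{DIK}. The linear
chart is the classical bounded model of a symmetric space; for a recent
equivariant use, see \cite[5.1]{Wei}. Lemma~\ref{flat} is a version of the
Hoffman--Kruskal description of the minimal faces of a polyhedron
\cite[Chapter~8]{Sch}. The use of longest elements in the presence of diagram
symmetries is familiar from R.~Steinberg's work \cite[\S1]{St}. The
correspondence between finite subgroups and strata of a locally symmetric
orbifold is also well known, see I.~Samet~\cite{Sa}. There, strata are
counted by isotropy type, whereas we have to count connected components.

\subsection{Contents of the paper}
Section~\ref{S2} introduces the arrangement. Section~\ref{S3} proves two
theorems on its chambers; these two sections do not involve surfaces. In
Section~\ref{S4} we relate chambers to deformation classes and deduce the
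principal results.

\subsection{Common notation}
We denote by $L$ the even unimodular lattice of signature $(3,19)$ and by
$\Aut L$ its group of isometries, and we put $V=L\otimes\R$. A \emph{root} is
a vector $v\in L$ with $v^2=-2$. It defines the reflection
$s_v\colon x\mapsto x+(x\cdot v)v$ in $\Aut L$. References to~\cite{DIK}
follow the numbering of the arXiv version.

\section{Actions on the $K3$ lattice}\label{S2}

\subsection{Two classical facts}
The first fact holds for the group of integral points of any linear algebraic
group defined over $\mathbb Q$.

\begin{theorem}[Borel and Harish-Chandra; see \cite{BH} and
{\cite[Theorem~4.3]{PR}}]\label{BHC}
The finite subgroups of $\Aut L$ form finitely many conjugacy classes.
\end{theorem}

\begin{theorem}[see {\cite[Chapter~V, \S3]{Bou}}]\label{Weyl}
The Weyl group of a finite root system acts simply transitively on the Weyl
chambers, i.e., on the components of the complement of the hyperplanes
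orthogonal to the roots.
\end{theorem}

\subsection{Linear charts}\label{charts}
Let $\Per$ be the space of positive definite $3$-subspaces of $V$. For
$\w\in\Per$, let $R(\w)$ be the set of roots orthogonal to $\w$. We call $\w$
\emph{regular} if $R(\w)$ is empty.

Fix $\w\in\Per$. The complement $\w^\perp$ is negative definite, so
$|x|=|x^2|^{1/2}$ is a Euclidean norm on each of $\w$ and $\w^\perp$. The
stabilizer of $\w$ in $\Aut L$ preserves the orthogonal sum of these norms
and is therefore finite. Likewise, $R(\w)$ is a finite root system in
$\w^\perp$. Its Weyl group $W(\w)\subset\Aut L$, generated by the reflections
$s_v$ with $v\in R(\w)$, fixes $\w$ pointwise.

Every point of $\Per$ meets $\w^\perp$ trivially, so it is the graph of a
linear map $\varphi\colon\w\to\w^\perp$. A graph is positive definite exactly
when the operator norm $\|\varphi\|$ is less than $1$. Thus $\Per$ is
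identified with the open unit ball of $\Hom(\w,\w^\perp)$. We call this the
\emph{chart centered at} $\w$.

A root $v$ is orthogonal to the graph of $\varphi$ if and only if
\begin{equation}\label{mirror}
x\cdot v+\varphi(x)\cdot v=0\quad\text{for all }x\in\w.
\end{equation}
These equations are affine in $\varphi$. Write $v=v_++v_-$ with $v_+\in\w$
and $v_-\in\w^\perp$. Substituting $x=v_+$ in~\eqref{mirror} gives
$|v_+|\le\|\varphi\|\,|v_-|$, whence
\[
2=|v_-|^2-|v_+|^2\ge(1-\|\varphi\|^2)\,|v_-|^2.
\]
Hence, for each $r<1$, only finitely many roots satisfy~\eqref{mirror} for
some $\varphi$ with $\|\varphi\|\le r$.

\subsection{Walls and chambers}\label{walls}
Let $\theta\colon G\to\Aut L$ be an action; we often write $gx$ for
$\theta(g)x$. Denote by $\Per^\theta\subset\Per$ the set of invariant
subspaces. The action is called \emph{regular} if $\Per^\theta$ contains a
regular point. We assume this from now on.

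If $\w\in\Per^\theta$, the graph of $\varphi$ is invariant exactly when
$\varphi$ is equivariant. Therefore, the chart centered at $\w$ identifies
$\Per^\theta$ with the open unit ball of the vector space
$\Hom_G(\w,\w^\perp)$. Moreover, $x\mapsto x+\varphi(x)$ is an isomorphism of
$G$-modules, so \emph{all $\w\in\Per^\theta$ are isomorphic as
representations of $G$}. We say that $\theta$ is of \emph{abelian type} if
the image of $G$ in $\mathrm O(\w)$ is abelian.

The \emph{mirror} of a root $v$ is the set of all $\w\in\Per^\theta$
orthogonal to $v$. By~\ref{charts}, in any chart centered at a point of
$\Per^\theta$, the mirrors form a locally finite family of sections of the
ball by affine subspaces. These subspaces are proper, since $\theta$ is
regular. A mirror of codimension one is a \emph{wall}, and the components of
the complement of the walls are the \emph{chambers} of $\theta$. The closure
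$\bar C\subset\Per^\theta$ of a chamber $C$ is the intersection of the ball
with closed half-spaces, one for each wall. By local finiteness, each point
lies in the closures of only finitely many chambers.

Call a point \emph{simple} if it lies on a wall and every mirror through it
coincides with this wall. The two chambers on the two sides of a simple point
are called \emph{adjacent}.

\begin{lemma}\label{chain}
The regular points of a chamber form a nonempty connected set. Any two
chambers are joined by a chain of consecutively adjacent chambers.
\end{lemma}

\begin{proof}
A nonempty convex open set remains nonempty and connected after the removal
of a locally finite family of affine subspaces of codimension at least two.
For the first assertion, remove from the chamber the mirrors that meet it.
For the second, remove from $\Per^\theta$ the mirrors that are not walls and
the pairwise intersections of distinct walls. Each remaining point is regular
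or simple.
\end{proof}

\section{The chambers}\label{S3}

\subsection{Statements}
An isometry $a\in\Aut L$ takes a pair $(\theta,C)$, consisting of a regular
action and one of its chambers, to the pair $(a\theta a^{-1},aC)$.

\begin{theorem}\label{finite}
For a given finite group $G$, the pairs $(\theta,C)$ form finitely many
$\Aut L$-orbits.
\end{theorem}

\begin{theorem}\label{transitive}
If $\theta$ is a regular action of abelian type, then the centralizer of
$\theta(G)$ in $\Aut L$ is transitive on the chambers of $\theta$.
\end{theorem}

These theorems are proved in~\ref{flats} and~\ref{crossing}, respectively.

\subsection{Flats}\label{flats}
The \emph{flat} of a point $\w\in\Per^\theta$ is the intersection of the
mirrors through it:
\[
F(\w)=\{\w'\in\Per^\theta\mid\w'\perp R(\w)\}.
\]
It is a section of the ball by an affine subspace. It contains $\w$ and
depends only on the pair $(\theta,R(\w))$. If $\w$ is regular, then
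$F(\w)=\Per^\theta$.

\begin{lemma}\label{flat}
The closure of every chamber contains a flat.
\end{lemma}

\begin{proof}
Given a chamber $C$, choose $\w\in\bar C$ with $\dim F(\w)$ minimal. Suppose
that some $\w'\in F(\w)$ is not in $\bar C$. In a fixed chart, let $\w''$ be
the last point of $\bar C$ on the segment from $\w$ to $\w'$. The segment
lies in $F(\w)$, so $R(\w'')\supset R(\w)$ and $F(\w'')\subset F(\w)$. Since
the segment leaves $\bar C$ at $\w''$ and the walls are locally finite, some
wall through $\w''$ does not contain $\w'$. Thus $\w'\notin F(\w'')$, and
$\dim F(\w'')<\dim F(\w)$. This contradicts the choice of $\w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{finite}]
Consider all pairs $(\theta,R(\w))$, where $\theta$ is a regular action of
$G$ and $\w\in\Per^\theta$. The group $H$ generated by $\theta(G)$ and
$W(\w)$ stabilizes $\w$, so it is finite. A given finite group $H$ arises
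from only finitely many pairs. Indeed, $\theta$ is a map $G\to H$, and
$R(\w)$ is a subset of the finite set of roots $v$ with $s_v\in H$. By
Theorem~\ref{BHC}, the pairs therefore form finitely many $\Aut L$-orbits.
Choose representatives $(\theta_i,R(\w_i))$ with $\w_i\in\Per^{\theta_i}$,
$i=1,\dots,N$.

Now let $(\theta,C)$ be arbitrary. By Lemma~\ref{flat}, there is a point $\w$
with $F(\w)\subset\bar C$. Applying an element of $\Aut L$, we may assume
that $(\theta,R(\w))=(\theta_i,R(\w_i))$ for some $i$. Then
\[
\w_i\in F(\w_i)=F(\w)\subset\bar C.
\]
For each $i$, only finitely many chambers of $\theta_i$ have $\w_i$ in their
closure.
\end{proof}

\subsection{Crossing a wall}\label{crossing}
By Lemma~\ref{chain}, Theorem~\ref{transitive} follows from the next
statement.

\begin{lemma}\label{cross}
Let $\theta$ be of abelian type, and let $\w\in\Per^\theta$ be a simple
point. Then some element $u\in W(\w)$ commutes with $\theta(G)$ and exchanges
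the two chambers adjacent at $\w$.
\end{lemma}

\begin{proof}
We use the chart centered at $\w$ and put $E=\Hom_G(\w,\w^\perp)$. Fix a root
$v\in R(\w)$ and define a linear map $\lambda\colon E\to\w$ by
\[
\lambda(\varphi)\cdot x=\varphi(x)\cdot v\quad\text{for all }x\in\w.
\]
By~\eqref{mirror}, the wall through $\w$ is given by $\lambda=0$. It has
codimension one, so the image of $\lambda$ is a line $\R e$, where $e^2=1$.

Since the action on $\w$ is commutative, $\varphi\circ g\in E$ for all
$\varphi\in E$ and $g\in G$. Furthermore,
$\lambda(\varphi\circ g)=g^{-1}\lambda(\varphi)$. Hence the line $\R e$ is
invariant: $ge=\chi(g)e$ for a character $\chi\colon G\to\{\pm1\}$.

Choose $\varphi\in E$ with $\lambda(\varphi)=e$, and put $n=\varphi(e)$. Then
$gn=\chi(g)n$ and $n\cdot v=1$. It follows that the map
\[
\psi\colon x\mapsto(x\cdot e)\,n
\]
belongs to $E$ and that $\lambda(\psi)=e\ne0$. All roots in $R(\w)$ have the
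same mirror $\{\lambda=0\}$, so none of them is orthogonal to the image
$\R n$ of $\psi$. Thus $n$ lies in a Weyl chamber $K\subset\w^\perp$ of
$R(\w)$.

The group $G$ preserves $R(\w)$, so it normalizes $W(\w)$ and permutes the
Weyl chambers. Since $gn=\pm n$, we have $gK=\pm K$ for all $g\in G$. By
Theorem~\ref{Weyl}, there is a unique $u\in W(\w)$ with $uK=-K$. Each
conjugate $gug^{-1}$ has the same property and hence equals $u$. So $u$
commutes with $\theta(G)$.

Consequently, $u$ permutes the chambers of $\theta$ and preserves the only
wall through $\w$. As $u$ fixes $\w$ pointwise, it acts on $E$ by the linear
map $\varphi\mapsto u\circ\varphi$. Finally,
$\lambda(u\circ\psi)=(un\cdot v)\,e$, and $un\cdot v<0$ because $un\in-K$.
Thus $\psi$ and $u\circ\psi$ lie on opposite sides of $\{\lambda=0\}$, and
$u$ exchanges the two sides of the wall.
\end{proof}

\begin{remark}
Commutativity is used only to make the line $\R e$ invariant. It cannot be
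dropped: \cite[6.1]{DIK} gives an action of the dihedral group of order six
with three weak equivalence classes of one homological type.
\end{remark}

\section{The proof}\label{S4}

\subsection{Periods of $K3$-surfaces}\label{periods}
Let $\Omega$ be the space of oriented positive definite planes in $V$. For
$P\in\Omega$, we write $-P$ for the same plane with the opposite orientation.
A \emph{marking} of a $K3$-surface $X$ is any isometry $H^2(X;\Z)\to L$; we
use it to identify the two lattices. The \emph{period} $P(X)\in\Omega$ is the
plane with oriented basis $\operatorname{Re}\omega$,
$\operatorname{Im}\omega$, where $\omega$ generates $H^{2,0}(X)$.

We need the following standard facts, which involve no group action; see
\cite[Chapter~VIII]{BHPV} and \cite[Chapters~6--8]{Huy}.

\begin{theorem}\label{K3}
\leavevmode
\begin{enumerate}
\item \emph{(Surjectivity.)} Every $K3$-surface is K\"ahler. Let
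$P\in\Omega$, and let $\gamma\in P^\perp$ have positive square. There is a
marked $K3$-surface with period $P$ on which $\gamma$ is a K\"ahler class if
and only if $\R\gamma\oplus P$ is regular.
\item \emph{(Global Torelli theorem.)} An isometry $H^2(X;\Z)\to H^2(Y;\Z)$
taking $H^{2,0}(X)$ to $H^{2,0}(Y)$ and some K\"ahler class to a K\"ahler
class equals $f_*$ for a unique biholomorphism $f\colon X\to Y$.
\item \emph{(Local deformations.)} A marked $K3$-surface has a universal
local deformation $\{X_s\}_{s\in S}$ with smooth base, and the map
$s\mapsto P(X_s)$ identifies $S$ with an open subset of $\Omega$. The pairs
$(s,\gamma)$ such that $\gamma$ is a K\"ahler class on $X_s$ form an open
subset of $\{(s,\gamma)\in S\times V\mid\gamma\perp P(X_s)\}$.
\end{enumerate}
\end{theorem}

With the same marking, $\bar X$ has period $-P(X)$, and its K\"ahler classes
are the negatives of those of $X$. Applying~(2) to $X$ and $\bar Y$, we
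obtain the following for marked surfaces $X$ and $Y$.
\begin{enumerate}
\item[(2$'$)] An isometry taking $P(X)$ to $-P(Y)$ and some K\"ahler class to
a K\"ahler class equals $-f_*$ for a unique anti-holomorphic diffeomorphism
$f\colon X\to Y$.
\end{enumerate}

\subsection{Equivariant periods}\label{equivariant}
Let $\theta\colon G\to\Aut L$ be the twisted action of a Klein action on a
marked $K3$-surface $X_0$. It preserves the K\"ahler cone, so averaging gives
an invariant K\"ahler class $\gamma_0$. The subspace $\R\gamma_0\oplus P(X_0)$
is invariant and regular; hence $\theta$ is regular.

On the plane $P(X_0)$, the holomorphic elements act by the rotations given by
$\rho$, and the anti-holomorphic ones act by reflections. If $\rho$ is real,
the image of $G$ in $\mathrm O(2)$ is thus contained in $\{\pm1,\pm s\}$ for
some reflection $s$. Since all $\w\in\Per^\theta$ are isomorphic
representations of $G$ (see~\ref{walls}), we conclude:
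\begin{enumerate}
\item[(a)] $\kappa(g)=\det(\theta(g)|_{\w})$; in particular, $\theta$
determines $\kappa$;
\item[(b)] the fixed part $\w^G$ has dimension one if $\rho\ne1$, and
dimension at least two if $\rho=1$;
\item[(c)] if $\kappa=1$ or $\rho=\bar\rho$, then $\theta$ is of abelian
type.
\end{enumerate}

As $\Per$ is a ball, we can orient all subspaces $\w\in\Per$ continuously. We
do so once and for all. Put
\[
\mathcal K^\theta=\{(\w,\gamma)\mid\w\in\Per^\theta\text{ regular},\
\gamma\in\w^G,\ \gamma^2=1\}.
\]
For such a pair, let $P(\w,\gamma)$ be the plane $\gamma^\perp\cap\w$,
oriented so that $\w=\R\gamma\oplus P(\w,\gamma)$ as oriented spaces. By~(a),
\begin{equation}\label{fixed}
\theta(g)P(\w,\gamma)=\kappa(g)P(\w,\gamma)\quad\text{for all }g\in G.
\end{equation}

\begin{proposition}\label{surfaces}
For each $(\w,\gamma)\in\mathcal K^\theta$, there is a marked $K3$-surface
$X(\w,\gamma)$ with a Klein $G$-action, unique up to $G$-isomorphism, that
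has twisted action $\theta$, period $P(\w,\gamma)$, and $\gamma$ as a
K\"ahler class. Furthermore:
\begin{enumerate}
\item[(i)] every $K3$-surface with a Klein action of homological type
$\theta$ is $G$-isomorphic to some $X(\w,\gamma)$;
\item[(ii)] the conjugate of $X(\w,\gamma)$ is $X(\w,-\gamma)$;
\item[(iii)] the equivariant deformation class of $X(\w,\gamma)$ is locally
constant on $\mathcal K^\theta$.
\end{enumerate}
\end{proposition}

\begin{proof}
The marked surface exists by Theorem~\ref{K3}(1). By~\eqref{fixed} and
statements (2) and (2$'$) of~\ref{periods}, each $\kappa(g)\theta(g)$ is
induced by a unique self-map, which is holomorphic if $\kappa(g)=1$ and
anti-holomorphic otherwise. By uniqueness, these maps form an action of $G$.
Given two such surfaces, the identity of $L$ is induced by a biholomorphism,
and this commutes with $G$, again by uniqueness.

For~(i), choose a marking with twisted action $\theta$ and an invariant
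K\"ahler class $\gamma$ of square one, and put $\w=\R\gamma\oplus P(X)$.
Replacing the marking by its negative keeps $\theta$, $\w$, and $P(X)$, and
changes the sign of $\gamma$. So we can arrange that $P(X)=P(\w,\gamma)$.
Assertion~(ii) follows from $P(\w,-\gamma)=-P(\w,\gamma)$.

For~(iii), let $\{X_s\}_{s\in S}$ be the universal deformation of
$X(\w,\gamma)$, with base point $0\in S$. Apply universality to this family
if $\kappa(g)=1$, and to its complex conjugate if $\kappa(g)=-1$. It shows
that each $g\in G$ extends to a holomorphic or anti-holomorphic automorphism
of the germ of the family. The map of the base is unique by universality. The
maps $X_s\to X_{gs}$ are then unique by (2) and (2$'$), since each of them
induces $\kappa(g)\theta(g)$ on $L$. After shrinking $S$, we thus obtain an
action of $G$ on the family. On $S\subset\Omega$ it is given by
$P\mapsto\kappa(g)\theta(g)P$.

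The fixed set of a smooth action of a finite group is a submanifold. Let $B$
be the component of $0$ in $S^G$. Over $B$ we have an equivariant family,
with twisted action $\theta$ on every fiber. Let
$(\w',\gamma')\in\mathcal K^\theta$ be close to $(\w,\gamma)$.
By~\eqref{fixed}, the point $s=P(\w',\gamma')$ lies in $B$, and by
Theorem~\ref{K3}(3), the class $\gamma'$ is K\"ahler on $X_s$. Hence $X_s$ is
$G$-isomorphic to $X(\w',\gamma')$.
\end{proof}

\begin{corollary}\label{weak}
The weak equivalence class of $X(\w,\gamma)$ depends only on the
$\Aut L$-orbit of the pair $(\theta,C)$, where $C$ is the chamber containing
$\w$. If $\rho=1$, then $X(\w,\gamma)$ is equivariantly deformation
equivalent to its conjugate.
\end{corollary}

\begin{proof}
By~(b), the unit sphere of $\w^G$ is a pair $\{\pm\gamma\}$ if $\rho\ne1$ and
is connected if $\rho=1$. Together with Proposition~\ref{surfaces}(ii)
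and~(iii), this proves the last assertion and shows that the weak class does
not depend on $\gamma$.

Near a given $\w$, the vector $\gamma$ can be chosen continuously: project it
orthogonally to the nearby invariant subspaces and normalize. Hence the weak
class is locally constant in $\w$. By Lemma~\ref{chain}, it depends only on
$(\theta,C)$.

Finally, let $a\in\Aut L$. The isometries $a$ and $-a$ act in the same way on
pairs $(\theta,C)$, so we may assume that $a$ preserves the chosen
orientation of positive $3$-subspaces. Composing the marking with $a$ then
identifies $X(\w,\gamma)$ with the surface $X(a\w,a\gamma)$ constructed from
$a\theta a^{-1}$.
\end{proof}

\subsection{Proof of Theorems~\ref{A} and~\ref{B}}
Under the hypotheses of Theorem~\ref{B}, the common homological type $\theta$
is of abelian type by~\ref{equivariant}(c). By
Proposition~\ref{surfaces}(i), the surfaces $X$ and $Y$ come from two
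chambers $C$ and $C'$ of $\theta$. By Theorem~\ref{transitive}, the pairs
$(\theta,C)$ and $(\theta,C')$ lie in one orbit. Both assertions of
Theorem~\ref{B} now follow from Corollary~\ref{weak}.

For Theorem~\ref{A}, note that the twisted action of a faithful Klein action
is faithful. Indeed, if $\theta(g)$ is the identity, then $g$ is holomorphic
by~\ref{equivariant}(a), and so $g$ is trivial by Theorem~\ref{K3}(2). Thus,
by Theorem~\ref{BHC}, only finitely many groups $G$ occur up to isomorphism.
For each of them, Proposition~\ref{surfaces}(i), Corollary~\ref{weak}, and
Theorem~\ref{finite} show that there are finitely many weak equivalence
classes. Each of these consists of at most two deformation classes.\qed

\begin{thebibliography}{BHPV}

\bibitem[BHPV]{BHPV} W.~Barth, K.~Hulek, C.~Peters, A.~Van de Ven,
\emph{Compact complex surfaces}, 2nd ed., Springer, 2004.

\bibitem[BH]{BH} A.~Borel, Harish-Chandra,
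\emph{Arithmetic subgroups of algebraic groups},
Ann. of Math. \textbf{75} (1962), 485--535.

\bibitem[Bou]{Bou} N.~Bourbaki,
\emph{Groupes et alg\`ebres de Lie}, Chapitres IV--VI, Hermann, 1968.

\bibitem[BrH]{BrH} S.~Brandhorst, T.~Hofmann,
\emph{Finite subgroups of automorphisms of $K3$ surfaces}, arXiv:2112.07715.

\bibitem[CF]{CF} A.~Cattaneo, L.~Fu,
\emph{Finiteness of Klein actions and real structures on compact
hyperk\"ahler manifolds}, arXiv:1806.03864.

\bibitem[DIK]{DIK} A.~Degtyarev, I.~Itenberg, V.~Kharlamov,
\emph{Finiteness and quasi-simplicity for symmetric $K3$-surfaces},
Duke Math. J. \textbf{122} (2004), 1--49; arXiv:math/0207057.

\bibitem[DIK2]{DIK2} A.~Degtyarev, I.~Itenberg, V.~Kharlamov,
\emph{Deformation finiteness for real hyperk\"ahler manifolds},
arXiv:math/0606311.

\bibitem[Ha]{Ha} K.~Hashimoto,
\emph{Finite symplectic actions on the $K3$ lattice}, arXiv:1012.2682.

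\bibitem[Huy]{Huy} D.~Huybrechts,
\emph{Lectures on $K3$ surfaces}, Cambridge University Press, 2016.

\bibitem[N1]{N1} V.~Nikulin,
\emph{Integral symmetric bilinear forms and some of their applications},
Math. USSR-Izv. \textbf{14} (1980), 103--167.

\bibitem[N2]{N2} V.~Nikulin,
\emph{Finite automorphism groups of K\"ahler $K3$ surfaces},
Trans. Moscow Math. Soc. \textbf{38} (1980), 71--135.

\bibitem[PR]{PR} V.~Platonov, A.~Rapinchuk,
\emph{Algebraic groups and number theory}, Academic Press, 1994.

\bibitem[Sa]{Sa} I.~Samet,
\emph{On the number of finite subgroups of a lattice},
Comment. Math. Helv. \textbf{89} (2014), 759--781.

\bibitem[Sch]{Sch} A.~Schrijver,
\emph{Theory of linear and integer programming}, Wiley, 1986.

\bibitem[St]{St} R.~Steinberg,
\emph{Endomorphisms of linear algebraic groups},
Mem. Amer. Math. Soc. \textbf{80} (1968).

\bibitem[Wei]{Wei} X.~Wei,
\emph{The fundamental group of the moduli space of Ricci-flat metrics on an
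Enriques surface}, arXiv:2611.37239.

\end{thebibliography}

\end{document}
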